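\documentclass[]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\begin{document}
\title{Quantum corrections to thermodynamics of near-extremal quasitopological black holes:\\ the $\frac32\log C$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the low-temperature eigenvalues of the graviton zero modes of a charged rotating black hole, for a covariant Lagrangian with any number of derivatives. They are fixed by the classical heat capacity $C_0$ at fixed charges and by the leading scaling exponent $\gamma$ of the throat, and they contribute $\frac32\log C_0$ to the entropy. For $\gamma>1/2$ this is the familiar $\frac32\log T$, and we derive the full Schwarzian action. For $\gamma<1/2$ it is $3\gamma\log T$, so the familiar coefficient is not universal. For quasitopological black holes of any curvature order in $d+1$ dimensions, with the usual treatment of the remaining modes, this fixes the logarithmic correction parameter near extremality. It equals $3/4$ at fixed charges and $(d+3)/4$ at fixed potentials, and a weakly sourced neutral scalar lowers the first value to any number in $(0,3/4)$. The correction to the specific heat is positive in each case.
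\end{abstract}

\maketitle

\section{Overview and motivation}

Higher-curvature couplings enlarge the class of field theories that can be modelled holographically. Quasitopological gravity is useful for this purpose because its static black holes follow from one algebraic equation \cite{MR,OR,MPS}. Such theories exist at every order in the curvature \cite{BCH}, and the classical thermodynamics of their charged rotating solutions with flat horizons is known \cite{DV}.

Fluctuations add logarithmic terms to the Bekenstein--Hawking--Wald entropy $S_0$. Building on the statistical argument of Das, Majumdar and Bhaduri \cite{DMB}, Upadhyay \cite{U} studied quasitopological black holes with
\begin{equation}
S=S_0+\alpha\log (S_0T^2),\qquad C=C_0+2\alpha , \label{old}
\end{equation}
where $C$ is the specific heat. The parameter $\alpha$ was left free. Negative values were favoured there, and they were found to cause instabilities. The correction (\ref{old}) is largest near the extremal radius, where $T\to0$. In that regime one can hope to calculate $\alpha$.

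An extremal horizon has an AdS$_2$ throat with infinitely many graviton zero modes. At small $T$ these acquire the Schwarzian action \cite{MSY,SW} and give a term $\frac32\log T$. This was shown for Reissner--Nordstr\"om black holes \cite{IT,IMT,BS} and for Kerr \cite{KSST,RRT}. Pando Zayas and Zhang \cite{PZ} extended it to a broad class of static and rotating solutions with an Einstein--Hilbert gravitational sector; see also \cite{CL}. Several higher-derivative models have been treated \cite{BMRS,EGB,ASJ,NMG,DDMT}. The closest result is that of Bueno et al.\ \cite{B26}. It covers static spherical black holes in all theories that reduce to two-dimensional Horndeski gravity, including quasitopological gravity.

These results concern throats whose first correction is linear in $T$. However, Horowitz, Kolanowski and Santos \cite{HKS} showed that non-integer scaling exponents $\gamma$ are generic in AdS and can make the classical specific heat anomalous. Higher-derivative terms also produce non-integer exponents for rotating horizons \cite{HKRS}. For an operator of dimension $1+\gamma<3/2$, Maldacena, Stanford and Yang \cite{MSY} proposed that a non-local action replaces the Schwarzian. Milekhin \cite{Mil} studied this action in coupled SYK models, including its quadratic kernel, the relation of that kernel to energy fluctuations, and the one-loop term.

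In this paper, we derive the action of the zero modes directly from a general gravitational Lagrangian. We allow any number of derivatives, any warping and rotation of the throat, and exponents on either side of $1/2$. No explicit solution or consistent truncation is needed. We show that the action and the Wald heat capacity are given by the same surface integral. This gives the eigenvalues in closed form, Eq.~(\ref{main}), and the correction
\begin{equation}
S=S_0+\frac32\log C_0+{\rm const},\qquad \alpha=\frac32\min\Big(\gamma,\frac12\Big). \label{law}
\end{equation}
For $\gamma>1/2$ this extends Refs.~\cite{PZ,B26} to rotating black holes in general higher-derivative theories. For $\gamma<1/2$ it changes their coefficient, and we give quasitopological black holes for which this happens. The eigenvalues are derived in throat perturbation theory under assumptions (i) and (ii) below. To identify their contribution with the whole logarithm we also assume, as is usual, that the other modes add none at fixed charges.

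Section \ref{s2} describes the throat and its zero modes. Section \ref{s3} derives the eigenvalues and Eq.~(\ref{law}). Sections \ref{s4} and \ref{s5} treat the charged and the charged rotating quasitopological black holes and their stability. Section \ref{s6} contains concluding remarks.

\section{Thermodynamics near extremality: Preliminaries}\label{s2}

Let $X$ denote a metric, abelian gauge potentials and neutral scalars in $d+1$ dimensions. We set $G_N=1$. The Euclidean Lagrangian form ${\bf L}(X)$ is diffeomorphism covariant and gauge invariant, and it is analytic in the fields and finitely many of their derivatives. Write
\[
\delta{\bf L}=E\cdot\delta X+d\Theta(\delta X),\qquad \omega(u_1,u_2)=\delta_{u_1}\Theta(u_2)-\delta_{u_2}\Theta(u_1).
\]
Let $K$ be the linearization of $E$ about a solution, and put $\langle u_1,Ku_2\rangle=\int u_1\cdot Ku_2$. Commutation of variations and covariance give
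\begin{equation}
u_1\cdot Ku_2-u_2\cdot Ku_1=d\omega(u_1,u_2),\qquad K\,\delta_\eta X=0, \label{id}
\end{equation}
where $\eta$ is any combination of a diffeomorphism and a gauge transformation.

The throat $X_0$ has the standard near-horizon form \cite{KLR},
\begin{gather}
ds^2=L^2(x)\,g_0+\sigma_{mn}(x)e^me^n,\qquad A^I=A^I_m(x)e^m+ik^I\varpi,\qquad e^m=dx^m+ik^m\varpi, \label{throat}\\
g_0=d\rho^2+\sinh^2\!\rho\,d\tau^2,\qquad \varpi=(\cosh\rho-1)d\tau,\qquad \tau\sim\tau+2\pi . \nonumber
\end{gather}
The $x^m$ are coordinates on a compact horizon section $\Sigma$, the scalars depend only on $x$, and $k^m\partial_m$ is a rotational symmetry. We write $\hat k$ for this rotation combined with the gauge transformation of parameters $k^I$. The local transformation $i\mu(\rho,\tau)\hat k$ shifts $\varpi$ by $d\mu$.

The form $\varpi$ is the spin connection of $g_0$. Replacing $g_0$ by another metric $g$ on the disc, and $\varpi$ by its spin connection, defines a configuration $X[g]$. We use the frame related to that of $g_0$ by a symmetric matrix. Whenever $g$ is hyperbolic, $X[g]$ is locally equivalent to $X_0$ and so solves the field equations.

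We say that a perturbation has \emph{degree} $p$ if its components in the frame $(d\rho,\sinh\rho\,d\tau,e^m)$, and their derivatives, are $O(e^{p\rho})$. Our assumptions on the black hole are the following.

(i) There is a family $X_T$ of smooth solutions with the same charges and angular momenta, invariant under $\hat k$ and $\partial_\tau$. Here $\tau$ is $2\pi T$ times the corotating Euclidean time. At fixed $\rho$,
\begin{equation}
X_T\sim X_0+\sum_p T^pX_p,\qquad X_p\ \mbox{of degree}\ p. \label{exp}
\end{equation}
The exponents form a discrete set of positive numbers containing $1$. The smallest is $\gamma$, and $\gamma\neq1/2$. The condition on the degree expresses that the throat joins the exterior at finite $Te^\rho$.

(ii) If $\gamma<1/2$, then $X_\gamma$ is a mode of dimension $1+\gamma$. This means that $X_\gamma$ is proportional to $UP_\gamma(\cosh\rho)$, where $P_\gamma$ is the Legendre function. The differential operator $U$ is $SL(2,\mathbb R)$ invariant and maps local solutions of $\Box_{g_0}\psi=\gamma(\gamma+1)\psi$ to linearized solutions about $X_0$. The mode may involve the metric, gauge fields and scalars.

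As in Refs.~\cite{IMT,KSST,PZ}, we expand in $T$ at fixed $\rho$ and then integrate over the throat. A subscript $T$ or $0$ on $K$ and $\omega$ gives the background. The symbol $\oint$ denotes integration over $\rho=\rho_c$, with orientation $d\tau\wedge{\rm vol}_\Sigma$, and
\[
W(u_1,u_2)=\lim_{\rho_c\to\infty}\oint\omega_0(u_1,u_2).
\]
The curvatures and field strengths of $X_0$ have degree zero, and the measure grows as $e^{\rho}$. This gives a rule that we use repeatedly: \emph{a surface term vanishes as $\rho_c\to\infty$, and a bulk integral converges, if the degrees of its factors add up to less than $-1$.}

A reparametrization $\vartheta(\tau)$ of the circle extends to a diffeomorphism of the disc that brings $g_0$, at large $\rho$, to the form \cite{MSY}
\begin{equation}
g_\vartheta=d\rho^2+\Big(\tfrac12e^\rho-s(\tau)e^{-\rho}\Big)^2d\tau^2,\qquad s={\rm Sch}\big(\tan(\vartheta/2),\tau\big). \label{FG}
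\end{equation}
Its spin connection is $(\frac12e^\rho+se^{-\rho}-1)d\tau$. Hence
\begin{equation}
X[g_\vartheta]-X_0=\big(s-\tfrac12\big)Y+(\mbox{degree}\ {-4}), \label{Y}
\end{equation}
where $Y$ is independent of $\tau$ and has degree $-2$. For $\vartheta=\tau+\epsilon(\tau)$, the infinitesimal transformation $\delta_\epsilon$ is generated at large $\rho$ by
\begin{equation}
[\epsilon+(1-\coth\rho)\ddot\epsilon]\,\partial_\tau-\dot\epsilon\,\partial_\rho+i\mu\hat k,\qquad
\mu=\epsilon+\ddot\epsilon\,e^{-\rho}\big(1+\tanh\tfrac\rho2\big). \label{gen}
\end{equation}
Direct substitution gives $\delta_\epsilon X_0=(\dot\epsilon+\dddot\epsilon)Y$. On $X_p$ it acts as the two-dimensional Lie derivative, together with a change of $e^m$ of degree $-2$. So $\delta_\epsilon X_p$ has degree $p$.

The normalizable zero modes \cite{CH} are generated, for $n\ge2$, by
\[
\xi=\frac{\partial_\rho\varphi_n\,\partial_\tau-\partial_\tau\varphi_n\,\partial_\rho}{\sinh\rho},\qquad \mu=\varphi_n-i_\xi\varpi,\qquad
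\varphi_n=(n+\cosh\rho)\tanh^n\!\tfrac\rho2\,\cos n\tau ,
\]
and by the same expressions with $\sin n\tau$. This generator differs from (\ref{gen}) with $\epsilon=\cos n\tau$ by one of degree $-2$. It leaves $\varpi$ unchanged, so its only effect on $X_0$ is the metric perturbation $v_n=L^2h$, with $h={\cal L}_\xi g_0$. The tensor $h$ is transverse and traceless, and
\[
h_{ab}h^{ab}=8n^2(n^2-1)^2\,\frac{\tanh^{2n}(\rho/2)}{\sinh^4\rho}.
\]
Thus $v_n$ has degree $-2$. Integrating gives
\begin{equation}
\|v_n\|^2=\int (v_n)_{\mu\nu}(v_n)^{\mu\nu}\,d{\rm vol}=4\pi n(n^2-1){\cal V},\qquad {\cal V}=\int_\Sigma L^2\sqrt\sigma\,d^{d-1}x . \label{norm}
\end{equation}
We define the eigenvalue $\lambda_n$ by writing the quadratic action of this mode at temperature $T$ as $\lambda_n\|v_n\|^2$, after its mixing with non-zero modes has been eliminated. Invariance under $\partial_\tau$ makes the action diagonal in $n$.

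\section{Quantum corrections from the zero modes}\label{s3}

Put $\gamma_*=\min(\gamma,1/2)$ and $C_0=T(\partial S_0/\partial T)_{Q,J}$. We shall show that $C_0=O(T^{2\gamma_*})$ and that, up to $o(T^{2\gamma_*})$ at each $n\ge 2$,
\begin{equation}
\boxed{\ \lambda_n=\frac{C_0\,\nu_n}{16\pi{\cal V}},\qquad
\nu_n=\frac{\gamma_*+1}{2\gamma_*+1}\,\frac{n\,(R_n-1)}{n^2-1},\qquad
R_n=\prod_{j=2}^n\frac{j+\gamma_*}{j-1-\gamma_*}.\ } \label{main}
\end{equation}
Every $\nu_n$ is positive. For $\gamma_*=1/2$ the product is $(4n^2-1)/3$, and so $\nu_n=n$.

\subsection{Heat capacity as a surface integral}

Take the non-periodic function $\epsilon=\tau$ in (\ref{gen}). The generator is $\eta=\tau\hat\xi-\partial_\rho$, where $\hat\xi=\partial_\tau+i\hat k$ is a symmetry of $X_T$. The variation $\delta_\eta X_T$ is therefore single valued, and $\delta_\eta X_0=Y$. We claim that, for every $\rho_c$,
\begin{equation}
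C_0=\oint\omega_T\big(T\partial_TX_T,\ \delta_\eta X_T\big). \label{heat}
\end{equation}
The idea of obtaining the entropy by varying the period in this way is familiar from Ref.~\cite{LM}.

We use the Iyer--Wald identity \cite{IW}. For a linearized solution $u$ and a field-independent generator $\eta$,
\[
\omega(u,\delta_\eta X)=d{\bf H}_\eta,\qquad {\bf H}_\eta=\delta_u{\bf Q}_\eta-i_\eta\Theta(u),
\]
where ${\bf Q}_\eta$ is the Noether charge form. With our orientation, the Wald entropy is $S_0=2\pi\int_\Sigma{\bf Q}_{\partial_\tau}$ at $\rho=0$.

Choose $u=T\partial_TX_T$. The form ${\bf H}_\eta$ is linear in $\eta$, and $\eta$ increases by $2\pi\hat\xi$ around the circle. By Stokes' theorem, the right side of (\ref{heat}) equals $2\pi\int_\Sigma{\bf H}_{\hat\xi}$. Since $\hat\xi$ is a symmetry, ${\bf H}_{\hat\xi}$ is closed, and we may evaluate this integral at $\rho=0$. There $\hat\xi$ is tangent to $\Sigma$, so $i_{\hat\xi}\Theta$ does not contribute. The integral of ${\bf Q}_{\hat k}$ is a linear combination of the charges and angular momenta, which are fixed. What remains is $\delta_uS_0=C_0$, as claimed.

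Each coefficient in the small-$T$ expansion of (\ref{heat}) is independent of $\rho_c$. We may therefore evaluate it as $\rho_c\to\infty$.

\subsection{The case $\gamma>1/2$}

Products of the terms in (\ref{exp}) are now $o(T)$. Hence $\Psi=\sum_{p\le1}T^pX_p$ solves $K_0\Psi=0$, and we need only work to first order in $\Psi$. For $p<1$ the surface term $W(X_p,Y)$ has degree $p-2<-1$ and vanishes. Equation (\ref{heat}) becomes, up to $o(T)$,
\begin{equation}
C_0=T\,W(X_1,Y)=W(\Psi,Y). \label{C1}
\end{equation}

The action of a fluctuation $u$ of degree $-2$ is
\begin{equation}
I[u]=\int\big[{\bf L}(X_T+u)-{\bf L}(X_T)\big]-\oint\Theta(X_T;u). \label{I}
\end{equation}
The surface term cancels the part linear in $u$, so that $X_T$ is a stationary point. Surface terms quadratic in $u$ have degree at most $-3$ at this order. They vanish, so there is no further ambiguity, and $\delta I=\int E\cdot\delta u$.

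Take $u=X[g_\vartheta]-X_0$. At $T=0$ the action vanishes, because $X[g_\vartheta]$ is joined to $X_0$ by a path of solutions. The part of (\ref{I}) linear in $\Psi$ is
\[
\int E(X_0+u)\cdot\Psi+\oint\big[\Theta(X_0+u;\Psi)-\Theta(X_0;\Psi)-\delta_\Psi\Theta(u)\big]=-W(\Psi,u).
\]
Here we used $E(X[g_\vartheta])=0$ and dropped surface terms quadratic in $u$. By (\ref{Y}), we may replace $u$ by $(s-\frac12)Y$. Both $\Psi$ and $Y$ are independent of $\tau$, so only the constant Fourier mode of $s-\frac12$ contributes. With (\ref{C1}) we obtain
\begin{equation}
I[\vartheta]=-\frac{C_0}{2\pi}\int_0^{2\pi}\Big[{\rm Sch}\big(\tan(\vartheta/2),\tau\big)-\frac12\Big]d\tau . \label{Sch}
\end{equation}
This holds for finite reparametrizations, to first order in $T$.

To second order in $\epsilon$, the action (\ref{Sch}) is $(C_0/4\pi)\int(\ddot\epsilon^2-\dot\epsilon^2)d\tau$. For $\epsilon=\cos n\tau$ it equals $C_0n^2(n^2-1)/4$.

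The mode $v_n$ differs from $\delta_\epsilon X_0$ by $\delta_\zeta X_0$, with $\zeta$ of degree $-2$. By (\ref{id}), $K_T\delta_\zeta X_0=-K_0\delta_\zeta\Psi$ at this order. Its pairing with $v_n$ or $\delta_\epsilon X_0$ is a surface term of degree $-3$, so the two modes have the same action. Mixing with non-zero modes is of second order in $\Psi$. Dividing by (\ref{norm}) gives $\lambda_n=nC_0/(16\pi{\cal V})$, which is (\ref{main}).

As a check, the extremal Kerr throat has $L^2=J(1+\cos^2\theta)$, $\sqrt\sigma=2J\sin\theta$ and $C_0=8\pi^2J^{3/2}T$. Then ${\cal V}=32\pi J^2/3$ and $\lambda_n=3nT/(64\sqrt J)$, in agreement with the direct calculation of Ref.~\cite{KSST}.

\subsection{The case $\gamma<1/2$}

We now work through order $T^{2\gamma}$. Write
\[
\Psi=T^\gamma X_\gamma=U\psi,\qquad \Xi=\sum_{\gamma<p\le2\gamma}T^pX_p ,
\]
so that $\Xi$ has degree $2\gamma$. Consider scalar functions with the expansion
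\begin{equation}
\phi=\phi_+(\tau)e^{\gamma\rho}+\phi_-(\tau)e^{-(\gamma+1)\rho}+O(e^{(\gamma-2)\rho}), \label{pm}
\end{equation}
where $\phi_\pm$ are finite Fourier sums. We first show that there is a constant $\kappa$ such that, for any two of them,
\begin{equation}
W(U\phi,U\tilde\phi)=\kappa\int_0^{2\pi}\big(\phi_+\tilde\phi_--\phi_-\tilde\phi_+\big)d\tau . \label{KG}
\end{equation}

In our frame, the coefficients of $U$ and $\omega_0$ are independent of $\rho$ and $\tau$ up to $O(e^{-2\rho})$. Each $\tau$ derivative comes with a factor $1/\sinh\rho$. Up to terms that vanish at infinity, $\oint\omega_0$ therefore consists of:
\begin{itemize}
\item terms in $e^{(2\gamma+1)\rho_c}$ and $e^{2\gamma\rho_c}$, bilinear in $\phi_+$ and $\tilde\phi_+$;
\item constant terms $\phi_+\tilde\phi_-$ and $\phi_-\tilde\phi_+$, without $\tau$ derivatives.
\end{itemize}
The remainders in (\ref{pm}) contribute only $O(e^{(2\gamma-1)\rho_c})$. Any data $\phi_\pm$ are realized by exact solutions of $\Box\phi=\gamma(\gamma+1)\phi$ at large $\rho$. For these, $\oint\omega_0$ is independent of $\rho_c$ by (ii) and (\ref{id}), so the growing terms cancel. Antisymmetry of $\omega_0$ then gives (\ref{KG}).

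The function $\psi$ has constant coefficients $\psi_\pm\propto T^\gamma$. The operator $U$ is covariant, and $\delta_\epsilon X_0$ has degree $-2$. Hence $\delta_\epsilon\Psi=U(-\dot\epsilon\,\partial_\rho\psi)$ up to a term of degree $\gamma-2$, which does not contribute to (\ref{KG}). So $\delta_\epsilon\Psi$ has the coefficients
\begin{equation}
(\delta_\epsilon\psi)_+=-\gamma\dot\epsilon\,\psi_+,\qquad(\delta_\epsilon\psi)_-=(\gamma+1)\dot\epsilon\,\psi_- . \label{dpsi}
\end{equation}
In the expansion of (\ref{heat}), all terms containing $\delta_\eta X_0=Y$ have degree at most $2\gamma-2<-1$. One term is left. With $\dot\epsilon=1$ it gives
\begin{equation}
C_0=\gamma\,W(\Psi,\delta_\eta\Psi)=2\pi\gamma(2\gamma+1)\,\kappa\,\psi_+\psi_- . \label{C2}
\end{equation}

We turn to the eigenvalue. Let $v=v_n=\delta X_0$, where $\delta$ is the transformation that generates this mode, and let $\epsilon=\cos n\tau$. Expand $K_T=K_0+K_1+K_2+o(T^{2\gamma})$. Here $K_1$ is linear in $\Psi$, and $K_2$ collects the terms linear in $\Xi$ or quadratic in $\Psi$. The identity $K_T\delta X_T=0$ gives
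\begin{equation}
K_1v=-K_0\delta\Psi,\qquad K_2v+K_1\delta\Psi+K_0\delta\Xi=0 . \label{ward}
\end{equation}

The correction $v_1$ to the mode must solve $K_0v_1=-K_1v$. The solution $\delta\Psi$ grows, so we subtract a regular homogeneous solution with the same growth:
\[
v_1=\delta\Psi-U\phi_n,\qquad\phi_n\propto P_\gamma^{-n}(\cosh\rho)\sin n\tau,\qquad(\phi_n)_+=-\gamma\dot\epsilon\,\psi_+ .
\]
Then $v_1$ has degree $-\gamma-1$ and is square integrable. The Legendre functions satisfy
\begin{equation}
\sqrt\pi\,P_\gamma^{-n}(\cosh\rho)=\frac{\Gamma(\gamma+\frac12)}{\Gamma(n+\gamma+1)}e^{\gamma\rho}+\frac{\Gamma(-\gamma-\frac12)}{\Gamma(n-\gamma)}e^{-(\gamma+1)\rho}+O(e^{(\gamma-2)\rho}). \label{leg}
\end{equation}
The ratio of the second coefficient to the first is $-(\gamma+1)R_n/\gamma$ times its value at $n=0$. Therefore
\begin{equation}
(\phi_n)_-=(\gamma+1)R_n\,\dot\epsilon\,\psi_- . \label{resp}
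\end{equation}

The first-order shift vanishes, since $\langle v,K_1v\rangle=-W(v,v_1)=0$. At second order, twice the action is ${\cal E}_n=\langle v,K_2v+K_1v_1\rangle$. Using (\ref{ward}) and (\ref{id}),
\begin{align}
{\cal E}_n&=-\langle v,K_0\delta\Xi\rangle-\langle v,K_1U\phi_n\rangle\nonumber\\
&=-\langle U\phi_n,K_1v\rangle=\langle U\phi_n,K_0\delta\Psi\rangle=W(U\phi_n,\delta\Psi). \label{En}
\end{align}
In passing to the second line we dropped two surface terms, both of degree $2\gamma-2$. One is $W(v,\delta\Xi)$, and the other comes from moving $K_1$.

The result does not depend on the gauge chosen for $v_1$. Adding a bounded solution $w$ of $K_0w=0$ to $v_1$ changes ${\cal E}_n$ by $\langle w,K_1v\rangle=-W(w,v_1)$. This has degree $-\gamma-1$ and vanishes.

Inserting (\ref{dpsi}) and (\ref{resp}) in (\ref{KG}), and then eliminating $\kappa$ with (\ref{C2}), we find
\begin{equation}
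{\cal E}_n=\pi n^2\gamma(\gamma+1)(R_n-1)\,\kappa\,\psi_+\psi_-=\frac{(\gamma+1)\,n^2(R_n-1)}{2(2\gamma+1)}\,C_0 .
\end{equation}
Since $\lambda_n={\cal E}_n/(2\|v_n\|^2)$, this completes the derivation of (\ref{main}). The factor $n^2(R_n-1)$ is proportional to the kernel of the non-local action in Eq.~(3.3) of Ref.~\cite{Mil}, at dimension $1+\gamma$. The two cases, derived separately, agree as $\gamma\to1/2$.

\subsection{Corrected partition function}

Suppose that the coefficient of $T^{2\gamma_*}$ in $C_0$ is positive. There are two real modes for each $n\geq 2$, so they contribute $\prod_{n\ge2}\lambda_n^{-1}$, which we define by zeta regularization.

At large $n$, $R_n\propto\Gamma(n+1+\gamma_*)/\Gamma(n-\gamma_*)=n^{1+2\gamma_*}[1+O(n^{-2})]$. Hence
\[
\nu_n={\rm const}\times n^{2\gamma_*}\big[1+O(n^{-1-2\gamma_*})\big].
\]
The error term is summable. So $\sum_{n\ge2}\nu_n^{-z}$ continues at $z=0$ to $\zeta(0)-1=-3/2$, and
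\begin{equation}
\prod_{n\ge2}\lambda_n^{-1}={\rm const}\times C_0^{3/2}. \label{det}
\end{equation}
At large $n$, $\lambda_n$ depends only on the frequency $2\pi nT$. By Stirling's formula, a frequency cutoff gives the same logarithm, together with a term linear in $1/T$ that renormalizes the extremal mass.

For $\gamma<1/2$, Eq.~(\ref{det}) is a one-loop result and requires $C_0\gg1$. For $\gamma>1/2$ it also holds at $C_0\lesssim1$. Indeed, the integral of $e^{-I[\vartheta]}$ over ${\rm Diff}(S^1)/SL(2,\mathbb R)$ with the invariant measure is one-loop exact and proportional to $C_0^{3/2}$ \cite{SW}.

A rotation or gauge symmetry of $X_T$ gives further zero modes $\delta'X_0$, in which its parameter is a harmonic function on the disc. These do not mix with the $v_n$ at the orders kept. Only the gradient of the parameter enters, so $\delta'X_p$ has degree $p-1$. By the identities (\ref{ward}) for $\delta'$, the mixed matrix elements are sums of terms $W(v_n,\delta'X_p)$ with $p\le1$, and these vanish.

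The lifting of these further modes depends on the exterior \cite{KMRRT,BCJ,DK}. They describe fluctuations of the charges, and they give no $\log T$ when the charges are fixed \cite{IT,IMT}. We adopt this, and make the following standard assumption, which we do not prove.

(iii) At fixed charges, the modes other than the $v_n$ only renormalize the classical parameters and supply a factor with a finite non-zero limit as $T\to0$.

Under (iii), $\log Z=\log Z_{\rm classical}+\frac32\log C_0+{\rm const}$. Here and below, ``const'' is independent of $T$ but may depend on the charges. Since $C_0\propto T^{2\gamma_*}$, differentiation gives
\begin{equation}
S=S_0+\frac32\log C_0+{\rm const},\qquad M=M_0+3\gamma_*T,\qquad C=C_0+3\gamma_* . \label{thermo}
\end{equation}
Comparison with (\ref{old}) gives $\alpha=3\gamma_*/2$, which is (\ref{law}).

These are canonical quantities. For $C_0\gg1$, the microcanonical entropy also contains the Gaussian term $-\frac12\log(C_0T^2)$ of Ref.~\cite{DMB}, so that
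\begin{equation}
S_{\rm micro}=S_0+\log(C_0/T)+{\rm const}.
\end{equation}
For $\gamma>1/2$ the determinant cancels the $\log T$ of the Gaussian term, as it does in Ref.~\cite{IT}. For $\gamma<1/2$ a term $(2\gamma-1)\log T$ survives.

\section{Charged quasitopological black holes: Quantum corrections}\label{s4}

We consider the Lorentzian action
\begin{equation}
\frac1{16\pi}\int d^{d+1}x\sqrt{-g}\Big[R+\frac{d(d-1)}{l^2}+\sum_{j=2}^{j_{\max}}c_j{\cal Z}_j-\frac14F_{ab}F^{ab}\Big],
\end{equation}
where ${\cal Z}_j$ is a quasitopological density of order $j$. We take $d\ge4$, or $d=3$ with all $c_j=0$. Ref.~\cite{U} has $j_{\max}=3$. With a suitable normalization of the ${\cal Z}_j$, the solution with a flat toroidal horizon is \cite{MR,BCH,DV}
\begin{gather}
ds^2=-N^2f\,dt^2+\frac{dr^2}f+r^2\sum_{i=1}^{d-1}d\phi_i^2,\qquad
A=N\sqrt{\frac{2(d-1)}{d-2}}\,q\,\big(r_+^{2-d}-r^{2-d}\big)dt,\nonumber\\
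{\cal P}\Big(\frac{l^2f}{r^2}\Big)=l^2\Big(\frac m{r^d}-\frac{q^2}{r^{2d-2}}\Big),\qquad{\cal P}(z)=1-z+\sum_jc_jz^j. \label{sol}
\end{gather}
We choose couplings for which ${\cal P}'<0$ from $z=0$ up to the first positive root $z_\infty$. We set $N=z_\infty^{-1/2}$, so that the boundary metric is conformal to $-dt^2+l^2d\phi^2$.

Let $V$ be the coordinate volume of the torus, and put $y=(d-2)q^2l^2/(d\,r_+^{2d-2})$. The classical quantities are
\begin{equation}
T=\frac{Nd\,r_+(1-y)}{4\pi l^2},\qquad S_0=\frac{Vr_+^{d-1}}4,\qquad Q=\frac{V\sqrt{2(d-1)(d-2)}}{16\pi}\,q,\qquad M_0=\frac{N(d-1)Vm}{16\pi}.
\end{equation}
It follows that
\begin{equation}
S_0=\frac{S_e}{\sqrt y},\qquad S_e=\frac{4\pi l|Q|}{\sqrt{2d(d-1)}} . \label{Se}
\end{equation}
Extremality is $y=1$, at a radius $r_e$. Differentiating (\ref{sol}) twice there gives $f''=2/L^2$, with $L^2=l^2/[d(d-1)]$.

To check assumption (i), set $r=r_++\varepsilon L^2(\cosh\rho-1)$, with $\varepsilon=2\pi T/N$. Since ${\cal P}'(0)=-1$, $f$ is analytic near the horizon, and
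\begin{equation}
\frac f{\varepsilon^2L^2\sinh^2\rho}=\frac{2+\frac12L^2f''(r_+)(\cosh\rho-1)+\frac16\varepsilon L^4f'''(r_+)(\cosh\rho-1)^2+\cdots}{\cosh\rho+1}.
\end{equation}
This tends to $1$ as $T\to0$, and its term of order $T^p$ has degree $p$. The corrections to $r^2$ and $A$ have the same property. Thus (i) holds with $\gamma=1$.

From (\ref{Se}) and ${\cal V}=4L^2S_e$ we obtain
\begin{equation}
C_0=S_1T,\qquad S_1=\frac{2\pi l^2S_e}{Nd\,r_e},\qquad\lambda_n=\frac{(d-1)\,nT}{32Nr_e}. \label{static}
\end{equation}
The higher-curvature couplings enter only through $N$. The corrected entropy and mass are
\begin{equation}
S=S_e+S_1T+\frac32\log(S_1T)+{\rm const},\qquad M=M_e+\frac12S_1T^2+\frac32T, \label{SM}
\end{equation}
where $M_e$ is the extremal mass. Hence $\alpha=3/4$.

We now show that a small deformation changes this number. Add a neutral scalar, with the action
\[
\frac1{16\pi}\int d^{d+1}x\sqrt{-g}\Big[-\frac12(\partial\chi)^2+\frac b4\chi^2F_{ab}F^{ab}\Big],\qquad0<b<\frac38,
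\]
and give it a small boundary value $\chi_\infty$. We work to second order in $\chi_\infty$. On the background (\ref{sol}), the scalar obeys
\begin{equation}
(r^{d-1}f\chi')'=2b(d-1)(d-2)\,q^2r^{1-d}\chi . \label{chi}
\end{equation}
In the throat this becomes $\Box_{g_0}\chi=2b\chi$. Thus $\gamma(\gamma+1)=2b$, and $\gamma$ takes every value in $(0,1/2)$ as $b$ varies.

At $T=0$, the solution of (\ref{chi}) that starts as $(r-r_e)^\gamma$ is positive and increasing. At large $r$ all solutions are combinations of the behaviours $1$ and $r^{-d}$, so it tends to a non-zero constant. Any $\chi_\infty\neq0$ therefore excites this mode. Matching at small $T$ gives $\chi=\chi_HP_\gamma(\cosh\rho)$ in the throat, with horizon value $\chi_H\propto\chi_\infty T^\gamma$. The back-reaction is sourced by $\chi^2$, so it starts at order $T^{2\gamma}$ with degree $2\gamma$. This is the situation of (i) and (ii), with $U$ the inclusion of the scalar component.

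For this field,
\[
\oint\omega_0(\phi,\tilde\phi)=-\frac{S_e}4\int\sinh\rho\,(\phi\,\partial_\rho\tilde\phi-\tilde\phi\,\partial_\rho\phi)\,d\tau,
\]
so $\kappa=(2\gamma+1)S_e/8$. Equation (\ref{leg}) gives $\psi_+\psi_-=2\chi_H^2\tan(\pi\gamma)/[\pi(2\gamma+1)]$. Then (\ref{C2}) gives the anomalous term
\begin{equation}
C_0=\frac12\gamma(2\gamma+1)\tan(\pi\gamma)\,S_e\,\chi_H^2\ \propto\ \chi_\infty^2T^{2\gamma}. \label{anom}
\end{equation}

This term is positive, and it dominates $S_1T$ at low temperature. Both terms are proportional to $S_e$. For a large enough black hole there is therefore a wide range of temperatures in which (\ref{anom}) dominates and $C_0\gg1$. In that range,
\begin{equation}
S=S_0+3\gamma\log T+{\rm const},\qquad\alpha=\frac34\big(\sqrt{1+8b}-1\big).
\end{equation}
For example, $b=5/32$ gives $\gamma=1/4$ and a correction $\frac34\log T$, half the Schwarzian value. The same happens in Einstein gravity, where all $c_j=0$.

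\subsection{Stability of charged quasitopological black holes}

Without the scalar, the classical heat capacity at fixed charge is
\[
C_0=(d-1)S_0\,\frac{1-y}{1+(2d-3)y},
\]
which is positive for $T>0$. The anomalous term (\ref{anom}) is positive as well. By (\ref{main}), $\lambda_n$ has the sign of $C_0$, so none of the $v_n$ is a negative mode.

The corrected specific heat is $C_0+3/2$ without the scalar, and $C_0+3\gamma$ in the anomalous range. Neither has a zero or a divergence. The low-temperature instability found in Ref.~\cite{U} requires $\alpha<0$, and so it does not occur.

In Ref.~\cite{U}, positive $\alpha$ was disfavoured because it can make the entropy negative. In (\ref{SM}) this happens only for $S_1T\lesssim e^{-2S_e/3}$. At such temperatures a single saddle point no longer describes the black hole \cite{IT}.

\section{Charged rotating quasitopological black holes: Quantum corrections}\label{s5}

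The rotating solution is a boost of (\ref{sol}) along the torus, with parameters $a_i$ and $\Delta^2=1+a^2/l^2$ \cite{DV}. We set $\chi=0$ in this section. The angular velocities are $\Omega_i=a_i/(\Delta l^2)$. In corotating angles $\phi_i'=\phi_i-\Omega_it$, the metric is
\begin{equation}
ds^2=-N^2f\Big(\frac{dt}\Delta-a\cdot d\phi'\Big)^2+\frac{dr^2}f+r^2\Big[d\phi'^2+\frac{(a\cdot d\phi')^2}{l^2}\Big].
\end{equation}
Let hats denote the static quantities, and let $\Phi$ be the electric potential. Then
\begin{gather}
T=\hat T/\Delta,\qquad\Phi=\hat\Phi/\Delta,\qquad S_0=\Delta\hat S_0,\qquad Q=\Delta\hat Q,\nonumber\\
M_0=\frac{d\Delta^2-1}{d-1}\hat M_0,\qquad J_i=\frac{d\Delta a_i}{d-1}\hat M_0 .
\end{gather}

At fixed $Q$ and $J_i$, the ratio $J_i/Q$ determines $a_ir_+$ as a function of $y$. The charge then determines $r_+$, because $\Delta r_+^{d-1}$ increases with $r_+$ at fixed $a_ir_+$. So all parameters are analytic in $T$ near extremality.

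In the throat, the first term of the Euclidean metric is
\[
L^2\sinh^2\!\rho\,\big(d\tau-2\pi i\hat T\,a\cdot d\phi'\big)^2\big[1+O(Te^\rho)\big].
\]
The new terms of orders $T$ and $T^2$ have degrees $1$ and $2$. The gauge field behaves in the same way, so (i) holds with $\gamma=1$. The ratio $S_0/Q$ is unchanged by the boost, so (\ref{Se}) still applies. We find
\begin{equation}
S_1=\frac{2\pi l^2\Delta S_e}{Nd\,r_e},\qquad\lambda_n=\frac{(d-1)\Delta\,nT}{32Nr_e},
\end{equation}
with $\Delta$ evaluated at extremality. The corrected entropy and mass are again (\ref{SM}). Thus $\alpha=3/4$ at fixed $Q$ and $J_i$, for all rotation parameters and couplings.

To obtain the Gibbs free energy, we sum $e^{(\Phi Q+\Omega\cdot J)/T}Z_{Q,J}$ over the $d$ quantized charges. The sum is Gaussian, with covariance $T{\cal K}$. Here ${\cal K}$ is minus the Hessian of the classical Gibbs energy $G_0$ with respect to $(\Phi,\Omega_i)$.

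At $T=0$ we have $r_e\propto|\hat\Phi|$ and $G_0=-\hat M_0/(d-1)$. Hence $G_0\propto-|\Phi|^d(1-l^2\Omega^2)^{-d/2}$, and differentiation gives
\begin{equation}
{\cal K}_{\Phi\Phi}=\frac{(d-1)Q}\Phi,\qquad{\cal K}_{\Phi i}=d\,l^2\Delta^2Q\,\Omega_i,\qquad
{\cal K}_{ij}=l^2\Delta^2\Phi Q\big[\delta_{ij}+(d+2)l^2\Delta^2\Omega_i\Omega_j\big].
\end{equation}
The Schur complement of ${\cal K}_{\Phi\Phi}$ is
\[
l^2\Delta^2\Phi Q\Big[\delta_{ij}+\frac{d-2}{d-1}\,l^2\Delta^2\Omega_i\Omega_j\Big].
\]
It is positive, so ${\cal K}$ is positive definite, with
\begin{equation}
\det{\cal K}=l^{2d-2}\Delta^{2d}\,(d-1-l^2\Omega^2)\,\Phi^{d-2}Q^d .
\end{equation}
When the Gaussian is wide compared with the spacing of the charges, the sum becomes an integral. Then
\begin{equation}
G=G_0-\frac32T\log(S_1T)-\frac T2\log\big[(2\pi T)^d\det{\cal K}\big]+{\rm const}\times T . \label{G}
\end{equation}
Each fluctuating charge adds $1/4$ to $\alpha$. At fixed $\Phi$ and $\Omega_i$, therefore, $\alpha=(d+3)/4$.

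\subsection{Stability of charged rotating quasitopological black holes}

At fixed charges, all $\lambda_n$ are positive and $C=S_1T+3/2$. At fixed potentials, Eq.~(\ref{G}) and the usual relation between the two classical heat capacities give
\begin{equation}
C_{\Phi,\Omega}=S_1T+T\,{\bf w}^{\rm T}{\cal K}^{-1}{\bf w}+\frac{d+3}2,\qquad{\bf w}=\Big(\frac{\partial(Q,J_i)}{\partial T}\Big)_{\Phi,\Omega}.
\end{equation}
All three terms are non-negative, and the last is the quantum correction. So the corrected specific heat is positive near extremality in both ensembles, for every $l|\Omega|<1$. These statements concern the thermodynamics and the modes $v_n$. They do not exclude instabilities in other channels.

\section{Concluding remarks}\label{s6}

We have computed the lifting of the graviton zero modes for charged rotating black holes in covariant theories with any number of derivatives. The eigenvalues (\ref{main}) depend on the theory only through the Wald heat capacity, the integral ${\cal V}$ and the exponent $\gamma$. Their determinant gives $\frac32\log C_0$. This reduces to $\frac32\log T$ when the classical specific heat is linear, and in that case we obtained the non-linear Schwarzian action. When $\gamma<1/2$, the correction is $3\gamma\log T$.

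For quasitopological black holes, this replaces the free parameter in (\ref{old}) by a calculated and positive number near extremality. The number is independent of the higher-curvature couplings and of the rotation. It does depend on the ensemble and on sourced light fields.

Our results apply at low temperature and fixed horizon size. The infinite-volume limit has additional soft modes \cite{DK}. Assumption (iii) excludes fermionic zero modes and symmetries of the throat that the full solution breaks. In quasitopological gravity it also requires the non-symmetric fluctuations, which obey higher-order equations, to be treated in effective field theory. We have not treated Chern--Simons terms or the value $\gamma=1/2$. It would be interesting to evaluate the integral over reparametrizations for $\gamma<1/2$ at $C_0\lesssim1$, which would give the density of states close to the ground state.

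\end{document}
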